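\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\N{\mathbb N}\def\E{\mathbb E}\def\P{\mathbb P}
\def\sL{\mathscr L}\def\sA{\mathscr A}\def\sT{\mathscr T}\def\cN{\mathcal N}
\def\bB{\mathbf B}\def\1{\mathbf 1}\def\p{\partial}\def\eps{\varepsilon}
\def\e{\mathrm e}\def\dif{\,\mathrm d}\def\dist{\operatorname{dist}}

\begin{document}
\title[Dirichlet problem for supercritical operators]{A short solution of the Dirichlet problem for supercritical non-local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a bounded $C^2$-domain and $\sL$ a stable-like operator of order $\alpha\in(0,2)$ with a H\"older drift. Zhang and Zhao proved that the Dirichlet problem for $\p_tu=\sL u+f$ in $D$ has a unique classical solution, given by the killed process, and described its boundary behavior. We give a short self-contained proof of their three main theorems. Regularity comes from the maximum principle applied to a third difference of $u$, existence from a large killing potential, and the boundary behavior from the rate at which the process jumps out of $D$. The proof also removes one hypothesis on the kernel and finds the sharp H\"older exponent for drifts of mixed type.

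\medskip
\noindent\textbf{Keywords}: Dirichlet problem, Nonlocal operator, Schauder estimate, Finite differences, Martingale problem

\noindent\textbf{AMS 2020 Mathematics Subject Classification}: 35R09, 35B65, 60J76
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\noindent 1.1. {\bf Introduction.}
Fix a bounded $C^2$-domain $D\subset\R^d$, an order $\alpha\in(0,2)$ and an arbitrary time $T>0$. We study the problem
\begin{equation}\label{DP}
\p_tu=\sL u+f\ \text{ in }[0,T]\times D,\qquad u=0\ \text{ on }[0,T]\times D^c,\qquad u(0)=\varphi\ \text{ in }D.
\end{equation}
Here $\sL=\sL_\kappa+b\cdot\nabla$ and
\begin{gather*}
\sL_\kappa g(x)=\int_{\R^d}\Xi g(x,z)J(x,z)\dif z,\qquad J(x,z)=\kappa(x,z)|z|^{-d-\alpha},\\
\Xi g(x,z)=g(x+z)-g(x)-z^{(\alpha)}\cdot\nabla g(x),\qquad z^{(\alpha)}=z\big(\1_{\alpha=1}\1_{|z|\le1}+\1_{\alpha>1}\big).
\end{gather*}
A dilation by $R$ multiplies the drift by $R^{\alpha-1}$. For $\alpha<1$, the supercritical case, the drift therefore dominates at small scales, and it can prevent $u$ from vanishing at the boundary.

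Interior differentiability in the supercritical case goes back to Silvestre \cite{Si}. The elliptic Dirichlet problem with $\alpha>1$ was solved classically in \cite{ABC}. The loss of boundary conditions for $\alpha<1$ was studied through viscosity solutions by Barles, Chasseigne and Imbert \cite{BCI} and Topp \cite{To}. The results we reprove are those of Zhang and Zhao \cite{ZZ}. Their proof derives a global Schauder estimate from heat kernel bounds and Littlewood--Paley theory, and then localizes it. It solves the Dirichlet problem for the fractional Laplacian separately, and it analyzes the boundary with half-space computations, the L\'evy system and the strong Markov property.

The global estimate has since received other proofs; see for instance \cite{CMP}. The shortest we know are those of Ling and Zhao \cite{LiZ} and Li and Zhao \cite{LZ}. They cover more general jump measures and rest on frequency-localized maximum principles in the style of \cite{WZ}, proved by compactness and analyticity. These papers do not treat \eqref{DP}, and we know of no other proof of the Dirichlet theorems of \cite{ZZ}.

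Our proof uses none of the tools just listed. It has three parts.
\begin{enumerate}[(i)]
\item \emph{Regularity.} We evaluate the equation for a third difference of $u$ at a maximum point. This gives the local Schauder estimate directly, with variable coefficients and for every $\alpha$. Schauder estimates by the maximum principle go back to Brandt \cite{Br}. The lower bound we use at the maximum is the one of Constantin and Vicol \cite{CV}, which was applied to first differences in \cite{CTV}. The drift commutator is bounded through $\nabla u$, as in \cite{LiZ,LZ}.
\item \emph{Existence.} We solve in $\R^d$ with a large potential near $D^c$ and pass to the limit in the Feynman--Kac formula. This classical penalization works for any drift and needs no previously solved Dirichlet problem.
\item \emph{The boundary.} The process jumps out of $D$ at a rate of at least $c\dist(x,\p D)^{-\alpha}$. This one fact yields global barriers, and it dominates the error terms when we show that the process avoids the boundary. The same rate appears in the analysis of \cite{To}.
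\end{enumerate}
We keep from \cite{ZZ} the use of vanishing viscosity, the rescaling to weighted norms, barriers with a small exponent, the method of continuity, and the deduction of uniqueness from the probabilistic representation. Our treatment of rough kernels uses the integrability of negative powers of the distance, an idea of Ros-Oton and Valdinoci \cite{RV}.

\medskip
\noindent 1.2. {\bf Statement of main results.}
Write $\|g\|_{a;U}$ for the $C^a(U)$-norm. The case $a=0$ is the supremum norm, $a=1$ is the Lipschitz norm, and $U$ is omitted when it is $\R^d$. Put $d_x=\dist(x,\p D)$. For $0<a\notin\N$ and $a+q\ge0$, set
\begin{align*}
\|g\|^{(q)}_0&=\sup_{x\in D}d_x^q|g(x)|,\\
\|g\|^{(q)}_a&=\|g\|_0^{(q)}+\sup_{x,y\in D}(d_x\wedge d_y)^{a+q}\frac{|\nabla^{[a]}g(x)-\nabla^{[a]}g(y)|}{|x-y|^{a-[a]}}.
\end{align*}
For functions of $(t,x)$, every norm includes the essential supremum over $t\in[0,T]$. We write $g\in\bB^a_{loc}(U)$ if $g$ is Borel and $\|g\|_{a;B}<\infty$ for all balls $B\Subset U$.

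Throughout the paper we assume that
$$
0<\gamma\le\beta\le1,\qquad \sigma:=\alpha+\gamma\notin\N,\qquad \|b\|_\beta<\infty,\qquad \sigma>1\ \text{ or }\ b=0,
$$
and that
\begin{equation}\tag{\bf H}
\begin{gathered}
\kappa_0^{-1}\le\kappa\le\kappa_0,\qquad|\kappa(x,z)-\kappa(x',z)|\le\kappa_0|x-x'|^\beta,\\
\1_{\alpha=1}\int_{r<|z|<R}z\,\kappa(x,z)\dif z=0\quad(0<r<R<\infty).
\end{gathered}
\end{equation}
The following condition is assumed only where stated:
\begin{equation}\tag{\bf Z}
|\kappa(x,z)-\kappa(x,z')|\le\kappa_1|z-z'|^\gamma.
\end{equation}

\begin{definition}\rm
Let $U$ be open and $f\in\bB^\gamma_{loc}(U)$. A bounded Borel function $u$ on $[0,T]\times\R^d$ is a \emph{solution in $U$} if $u\in\bB^\sigma_{loc}(U)$ and
$$
u(t,x)=u(0,x)+\int_0^t(\sL u+f)(s,x)\dif s,\qquad(t,x)\in[0,T]\times U.
$$
Such a function is continuous on $[0,T]\times U$. A \emph{solution of \eqref{DP}} is a solution in $D$ with the prescribed initial and exterior values.
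\end{definition}

For each $x$, let $\P_x$ be a solution of the martingale problem for $\sL$. That is, $\P_x$ is a law on c\`adl\`ag paths such that $X_0=x$ and $g(X_t)-\int_0^t\sL g(X_s)\dif s$ is a martingale for all $g\in C_b^2$. Such a law exists because the coefficients are bounded and continuous \cite[Theorem IX.2.31]{JS}. Any choice will do, in particular the Markov process associated with $\sL$. Let $\tau=\inf\{t\ge0:X_t\notin D\}$. The candidate solution is
\begin{equation}\label{REP}
u(t,x)=\E_x\big[\varphi(X_t);\,t<\tau\big]+\E_x\int_0^{t\wedge\tau}f(t-s,X_s)\dif s.
\end{equation}

\begin{theorem}\label{T1}
Suppose that $\beta<1$, and that $\alpha\ge1$ or $b=0$. There is $\theta_0\in(0,\alpha/2)$ such that the following holds for $\theta\in(0,\theta_0]$. If $\|\varphi\|^{(-\theta)}_\sigma$ and $\|f\|^{(\alpha-\theta)}_\gamma$ are finite, then \eqref{DP} has exactly one solution. It is given by \eqref{REP}, and with $C$ independent of $T,\varphi,f$,
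\begin{gather}
\|u\|^{(-\theta)}_\sigma+\|\p_tu\|^{(\alpha-\theta)}_\gamma\le C\big(\|\varphi\|^{(-\theta)}_\sigma+\|f\|^{(\alpha-\theta)}_\gamma\big),\label{E1}\\
\E_x\int_0^{t\wedge\tau}|f(t-s,X_s)|\dif s\le Cd_x^\theta\|f\|_0^{(\alpha-\theta)}.\label{E2}
\end{gather}
\end{theorem}

For the supercritical case, let $\vec n$ be the outward unit normal. Let $\Gamma_>,\Gamma_=,\Gamma_<$ be the subsets of $\p D$ on which $b\cdot\vec n$ is positive, zero and negative, respectively. Put $H(t)=\|f\|_{0;D}+\|\varphi\|_{0;D}/t$.

\begin{theorem}\label{T2}
Suppose that $\alpha<1<\sigma$ and that {\bf(Z)} holds. Let $\varphi\in C^\sigma_{loc}(D)$ and $f\in\bB^\gamma_{loc}(D)$ be bounded. Then \eqref{REP} is a solution of \eqref{DP}. Moreover:
\begin{enumerate}[\bf(A)]
\item If $\p D=\Gamma_<$, it is the only solution.
\item If $\p D=\Gamma_=$, it is the only solution, and $|u(t,x)|\le CH(t)d_x^\theta$ for some $\theta\in(0,1)$.
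\item If $\p D=\Gamma_>$, then $|u(t,x)|\le CH(t)d_x$, and $u$ is the only solution that is continuous on $(0,T]\times\bar D$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Under the hypotheses of Theorem \ref{T2}, the following hold.
\begin{enumerate}[\rm(i)]
\item Each $z\in\Gamma_>$ has a neighborhood in which $|u(t,x)|\le CH(t)d_x$.
\item Each $z$ in the relative interior of $\Gamma_=$ has a neighborhood in which $|u(t,x)|\le CH(t)d_x^\theta$ for some $\theta>0$.
\item $\P_x(X_\tau\in\Gamma_<)=0$ for all $x\in D$.
\item If $\alpha(1+\beta)\ge1$, then $u$ is continuous on $(0,T]\times(D\cup\Gamma_=\cup\Gamma_>)$, and it is the only solution with this property.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
These statements contain Theorems 1.3, 1.5 and 1.6 of \cite{ZZ}, in that order. Since $T$ is arbitrary and the constants do not depend on it, they hold on $\R_+$. There are two main improvements. The first theorem of \cite{ZZ} requires $\theta\ge\gamma$ or {\bf(Z)}, and we need neither. The third requires $\alpha\ge1/2$ and $\beta\ge2(1-\alpha)$, which imply our condition because then $\alpha(1+\beta)\ge1+(2\alpha-1)(1-\alpha)$.
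\end{remark}

\noindent 1.3. {\bf Example.}
It is asked in \cite{ZZ} whether the condition $\beta\ge2(1-\alpha)$ can be dropped. We show that for $d\ge2$ it cannot be weakened beyond Theorem \ref{T3}(iv). This example is not used later.

Let $\alpha(1+\beta)<1<\alpha+\beta$, $\kappa=1$, $\varphi=0$ and $f=1$. Suppose that, near the origin, $D=\{x_d>0\}$ and $b(x)=e_1+|x_1|^\beta e_d$. Then $0\in\Gamma_=$. Take for $X$ a weak solution of $X_t=x+\int_0^tb(X_s)\dif s+Z_t$, where $Z$ is the stable process generated by $\sL_1$.

Fix $q\in(1+\beta,1/\alpha)$. Scaling and the Borel--Cantelli lemma give $t^{-q}Z_t\to0$ a.s.\ as $t\downarrow0$. So for small $\delta$, with probability at least $1/2$, we have $|Z_t|\le t^q$ for all $t\le\delta$. On this event, if $x=\eps e_d$ with $0<\eps\le\delta$, then
$$
X^1_t\ge t/2,\qquad X^d_t\ge\eps+ct^{1+\beta}-t^q>0\qquad(t\le\delta).
$$
Hence $u(t,\eps e_d)\ge(t\wedge\delta)/2$, and $u(t)$ is discontinuous at $0$. By Theorem \ref{T3}(iii) and Lemma \ref{Ver}(b) below, no solution has the continuity stated in (iv).

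\medskip
\noindent 1.4. {\bf Plans and notations.}
Section 2 collects elementary estimates, Section 3 contains the Schauder theory, and Section 4 the probabilistic part. Sections 5 and 6 deduce the theorems. Besides standard facts about H\"older spaces, the heat semigroup and martingales, we use only the textbook results quoted from \cite{EK,GT,JS}. The letters $c,C$ denote positive constants, which may depend on $D$ and the coefficients. We fix an even mollifier $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$ and $\int\chi=1$, and write $\chi_r=r^{-d}\chi(\cdot/r)$.

\section{Preliminaries}

Put $\delta_h^3g(x)=g(x+3h)-3g(x+2h)+3g(x+h)-g(x)$. For $0<a<3$, Taylor's formula gives
\begin{equation}\label{Tay}
|\delta_h^3g|\le C|h|^a\|g\|_a,\qquad|\nabla^3(\chi_r*g)|\le Cr^{a-3}\|g\|_a,
\end{equation}
and the same holds locally. On a ball or on $\R^d$ we have the interpolation inequality
\begin{equation}\label{Int}
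\|g\|_{a'}\le\eps\|g\|_a+C\eps^{-a'/(a-a')}\|g\|_0\qquad(0<a'<a,\ 0<\eps\le1).
\end{equation}
The converse to \eqref{Tay} is classical (see \cite{Tr}). We include its short proof.

\begin{lemma}\label{Diff}
Let $g\in C(B_3)$ satisfy $|g|\le A$, and $|\delta_h^3g|\le A|h|^\sigma$ on $B_2$ for $|h|\le1/3$. Then on $B_1$ we have $g=\sum_{j\ge0}g_j$ with $|\nabla^kg_j|\le CA2^{j(k-\sigma)}$ for $k\le3$. Consequently $\|g\|_{\sigma;B_1}\le CA$.
\end{lemma}

\begin{proof}
Let $P_jg=g+\int\delta^3_{2^{-j}z/3}\,g\;\chi(z)\dif z$. This is convolution with $2^{jd}\Phi(2^j\cdot)$ for a fixed $\Phi\in C_c^\infty(B_1)$ of integral one, and $|P_jg-g|\le A2^{-j\sigma}$ on $B_2$. Take $g_0=P_0^2g$ and
$$
g_j=P_j^2g-P_{j-1}^2g=(P_j+P_{j-1})(P_j-P_{j-1})g,
$$
and let the derivatives fall on the first factor. The last claim follows from
\begin{equation}\label{Sum}
\sum_{j\ge0}2^{-ja}\min\{1,2^j|x-y|\}\le C|x-y|^a\qquad(0<a<1),
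\end{equation}
applied with $a=\sigma-[\sigma]$.
\end{proof}

We next record two bounds for the operator. If $g$ is bounded and $C^2$ in $B_r(x)$, then
\begin{equation}\label{Near}
\Big|\sL_\kappa g(x)-\int_{|z|>r}(g(x+z)-g(x))J\dif z\Big|\le Cr^{1-\alpha}|\nabla g(x)|+Cr^{2-\alpha}\|\nabla^2g\|_{0;B_r(x)}.
\end{equation}
Indeed, replacing $z^{(\alpha)}$ by $z\1_{|z|\le r}$ produces a drift of size at most $Cr^{1-\alpha}$, which vanishes for $\alpha=1$ by {\bf(H)}. Taylor's formula then bounds the integral over $|z|\le r$.

Fix a non-integer $\sigma'$ with $\alpha\vee\gamma<\sigma'<\sigma$, and with $\sigma'>1$ if $\sigma>1$. Taylor's formula also gives
\begin{equation}\label{Low}
\int_{|z|\le1}|\Xi g(x,z)|\,|z|^{-d-\alpha}\dif z\le C\|g\|_{\sigma';B_1(x)},
\end{equation}
and similarly for other radii. So if $g$ is bounded and lies in $C^\sigma_{loc}(U)$, then $\sL g$ is continuous in $U$, because translations are continuous in $C^{\sigma'}_{loc}$ and in $L^1_{loc}$. By \eqref{Low} and the compactness of $C^\sigma_{loc}\subset C^{\sigma'}_{loc}$, we also obtain the following convergence principle.
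\begin{enumerate}[\bf(C)]
\item If $g_n\to g$ pointwise and boundedly on $\R^d$, and $(g_n)$ is bounded in $C^\sigma_{loc}(U)$, then $\sL g_n\to\sL g$ pointwise and locally boundedly in $U$.
\end{enumerate}

\begin{lemma}\label{Map}
If $0<a\le\gamma$ and $a<1$, then $\|\sL_\kappa g\|_a\le C\|g\|_\sigma$.
\end{lemma}

\begin{proof}
Let $\|g\|_\sigma=1$, and let $\sL^y$ have the kernel $\kappa(y,\cdot)$. By \eqref{Low}, $|\sL_\kappa g|\le C$ and $|\sL_\kappa g(x)-\sL^yg(x)|\le C|x-y|^\beta$. The decomposition of Lemma \ref{Diff} holds on all of $\R^d$ and converges in $C^{\sigma'}$. Applying \eqref{Near} with $r=2^{-j}$ to $g_j$ and $\nabla g_j$ gives $|\sL^yg_j|\le C2^{-ja}$ and $|\nabla\sL^yg_j|\le C2^{j(1-a)}$. Hence $|\sL^yg(x)-\sL^yg(y)|\le C|x-y|^a$ by \eqref{Sum}.
\end{proof}

Finally, define the tail $\sT g(x)=\int_{|z|>1}g(x+z)J(x,z)\dif z$. We have
\begin{align}
\|\sT g\|_\gamma&\le C\|g\|_\gamma,\label{Tail1}\\
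\|\sT g\|_{\gamma;B_5}&\le C\sup_y\,(1+|y|)^{-\theta}|g(y)|\qquad\text{if {\bf(Z)} holds and }0\le\theta<\alpha.\label{Tail2}
\end{align}
The first bound is immediate. For the second, write $\sT g(x)=\int_{|y-x|>1}g(y)J(x,y-x)\dif y$. Moving $x$ by a small $h$ changes the kernel by at most $C|h|^\gamma|y-x|^{-d-\alpha}$, and changes the region of integration by a bounded set of measure at most $C|h|$.

\section{Schauder's estimates}

\subsection{The local estimate}
For later use we allow a viscosity $\nu\ge0$ and a potential $V$:
\begin{equation}\label{Visc}
\p_tu=\nu\Delta u+\sL u-Vu+f.
\end{equation}
Solutions are defined as before. When $\nu>0$, we also require $u\in\bB^{\sigma_1}_{loc}$ for some $\sigma_1>2$.

\begin{lemma}\label{Loc}
Let $u$ solve \eqref{Visc} in a neighborhood of $\bar B_5$. Put $\Lambda=1+\nu+\|b\|_{\gamma;B_5}+\|V\|_{\gamma;B_5}$ and $p=\sigma/(\sigma-\sigma')$. For every $\eta\in(0,1)$,
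$$
\|u\|_{\sigma;B_1}\le\eta\|u\|_{\sigma;B_5}+C_\eta\big(\|u(0)\|_{\sigma;B_5}+\|f+\sT u\|_{\gamma;B_5}+\Lambda^p\|u\|_{0;B_5}\big),
$$
where $C_\eta$ does not depend on $T,\nu,b,V$.
\end{lemma}

\begin{proof}
Write the equation as $\p_tu=\sA u+F$, where
$$
\sA u=\nu\Delta u+\int_{|z|\le1}\Xi u\,J\dif z+\Big(b-\int_{|z|>1}z^{(\alpha)}J\dif z\Big)\cdot\nabla u
$$
and $F=f+\sT u-(V+\sT1)u$. There is no gradient term if $\sigma<1$. Set
$$
M=\|u\|_{\sigma;B_5},\qquad K=\|f+\sT u\|_{\gamma;B_5}+\Lambda\|u\|_{\sigma';B_5}.
$$

\emph{Step 1: the equation for a difference.}
Fix $N\ge3$ and $h\ne0$ with $r:=N|h|\le1$. Let $w=\delta_h^3u$. By \eqref{Tay}, $|w|\le A:=CM|h|^\sigma$ on $B_4$. If $\sA_y$ denotes $\sA$ with its coefficients frozen at $y$, then $\p_tw=\sA w+G$ in $B_3$, where
$$
G(x)=\delta_h^3F(x)+\sum_{j=1}^3(-1)^{3-j}\binom3j\big[(\sA_{x+jh}-\sA_x)u\big](x+jh).
$$
The H\"older continuity of the coefficients and \eqref{Low} give $|G|\le CK|h|^\gamma$.

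\emph{Step 2: the maximum point.}
Take a smooth $\phi:\R^d\to[0,1]$ equal to $0$ on $B_2$ and to $1$ outside $B_3$. Let $v=w-A\phi$, and let $S$ be the supremum of $v$ over $[0,T]\times B_4$. Suppose that $S>\|w(0)\|_{0;B_4}$. Since $v\le0$ outside $B_3$, the supremum is attained at some $(t_0,x_0)$ with $t_0>0$ and $x_0\in B_3$. For small $\eps>0$,
$$
0\le w(t_0,x_0)-w(t_0-\eps,x_0)=\int_{t_0-\eps}^{t_0}(\sA w+G)(t,x_0)\dif t.
$$
The function $t\mapsto\sA w(t,x_0)$ is continuous, because by interpolation $u(t)$ is continuous in $C^{\sigma'}(B_5)$, and in $C^2(B_5)$ if $\nu>0$. Divide by $\eps$, let $\eps\to0$ and use $|\sA\phi|\le C\Lambda$. This gives
\begin{equation}\label{Up}
-\sA v(t_0,x_0)\le CK|h|^\gamma+C\Lambda M|h|^\sigma.
\end{equation}
At the maximum, the gradient terms vanish and $\nu\Delta v\le0$. Since $J(x_0,\cdot)\ge cr^{-\alpha}\chi_r$,
\begin{equation}\label{Down}
-\sA v(t_0,x_0)\ge\int_{|z|\le1}\big(S-v(t_0,x_0+z)\big)J\dif z\ge cr^{-\alpha}\big(S-\chi_r*v(t_0,x_0)\big).
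\end{equation}
The key point is that a third difference has a small average at scales larger than $|h|$. Indeed, by \eqref{Tay}, at $(t_0,x_0)$ we have
$$
\chi_r*v\le\chi_r*w=\delta_h^3(\chi_r*u)\le C|h|^3r^{\sigma-3}M=CN^{\sigma-3}M|h|^\sigma.
$$
Together with \eqref{Up} and \eqref{Down}, this bounds $S$. The same argument applies to $-u$. Including the case $S\le\|w(0)\|_{0;B_4}$, we obtain on $[0,T]\times B_2$
\begin{equation}\label{Main}
|h|^{-\sigma}|\delta_h^3u|\le C\|u(0)\|_{\sigma;B_5}+C(N^{\sigma-3}+\Lambda r^\alpha)M+CN^\alpha K.
\end{equation}

\emph{Step 3: conclusion.}
Since $\sigma<3$, we can choose $N$ with $N^{\sigma-3}\le\eta$. Use \eqref{Main} when $\Lambda r^\alpha\le\eta$. For all larger $|h|\le1/3$, use the trivial bound $|h|^{-\sigma}|\delta_h^3u|\le C_\eta\Lambda^{\sigma/\alpha}\|u\|_{0;B_5}$. Lemma \ref{Diff} gives
$$
\|u\|_{\sigma;B_1}\le C\eta M+C_\eta\big(\|u(0)\|_{\sigma;B_5}+K+\Lambda^{\sigma/\alpha}\|u\|_{0;B_5}\big).
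$$
By \eqref{Int}, $C_\eta\Lambda\|u\|_{\sigma';B_5}\le\eta M+C'_\eta\Lambda^p\|u\|_{0;B_5}$. Since $\sigma/\alpha\le p$, it only remains to rename $\eta$.
\end{proof}

\subsection{Solvability in the whole space}

\begin{theorem}\label{Glob}
If $\|V\|_\gamma$, $\|\varphi\|_\sigma$ and $\|f\|_\gamma$ are finite, then $\p_tu=\sL u-Vu+f$ has a solution in $\R^d$ with $u(0)=\varphi$ and $\|u\|_\sigma<\infty$.
\end{theorem}

\begin{proof}
Choose $a\in(0,\gamma)$ and $\sigma_1$ with $2\vee\sigma<\sigma_1<2+a$. By Lemma \ref{Map}, $\sL-V$ is bounded from $C^{\sigma_1}$ to $C^a$. The heat semigroup $\e^{t\Delta}$ maps $C^a$ to $C^{\sigma_1}$ with norm at most $C(1+t^{-(\sigma_1-a)/2})$, which is integrable at $0$. So for $\nu\in(0,1)$, Picard iteration gives $u_\nu$ with $\|u_\nu\|_{\sigma_1}<\infty$ and
\begin{equation}\label{Duh}
u_\nu(t)=\e^{\nu(1+t)\Delta}\varphi+\int_0^t\e^{\nu(t-s)\Delta}g_\nu(s)\dif s,\qquad g_\nu=\sL u_\nu-Vu_\nu+f.
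\end{equation}
This function solves \eqref{Visc}.

Let $m(t)=\sup_{s\le t}\|u_\nu(s)\|_\sigma$. Apply Lemma \ref{Loc} on $[0,t]$ around every point, and absorb the terms containing $m(t)$ using \eqref{Tail1} and \eqref{Int}. Together with \eqref{Duh}, this gives
$$
m(t)\le C+C\sup_{s\le t}\|u_\nu(s)\|_0\le C+C\int_0^tm(s)\dif s,
$$
with $C$ independent of $\nu$. By Gronwall's lemma, $\|u_\nu\|_\sigma\le C$.

Since $\sigma>1$ or $b=0$, it follows that $(g_\nu)$ is bounded in $C^{a'}$ for some $a'>0$. Then \eqref{Duh} gives $u_\nu(t)=\varphi+\int_0^tg_\nu+o(1)$ uniformly as $\nu\to0$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly, and by {\bf(C)} the limit is a solution.
\end{proof}

\subsection{Interior estimates}
Here $\nu=0$ and $V=0$. For an open set $U$ and $x\in U$, put
$$
R_x=\tfrac18\min\{1,\dist(x,U^c)\},\qquad g^x(y)=g(x+R_xy).
$$
Let $u$ be a solution in $U$. After a change of time scale, $u^x$ solves the equation with drift $R_x^{\alpha-1}b^x$, source $R_x^\alpha f^x$ and kernel $\kappa(x+R_xy,R_xz)$. This kernel satisfies {\bf(H)}, and {\bf(Z)} if $\kappa$ does, with the same constants. Denote its tail by $\sT^x$, and put $\Lambda_x=1+R_x^{\alpha-1}\|b\|_\gamma$.

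Let $\omega>0$ be a weight on $U$ with $\omega(y)\asymp\omega(x)$ for $y\in B_{5R_x}(x)$, and set
$$
\cN_a(g)=\sup_{x\in U}\omega(x)\|g^x\|_{a;B_5}.
$$
We have $R_y\asymp R_x$ for such $y$. So by covering, replacing $B_5$ by $B_1$ changes $\cN_a$ by at most a constant factor. Apply Lemma \ref{Loc} to each $u^x$ with a small $\eta$. \emph{If $\cN_\sigma(u)<\infty$}, we can absorb the first term and get
\begin{equation}\label{Wei}
\cN_\sigma(u)\le C\cN_\sigma(u(0))+C\sup_{x\in U}\omega(x)\Big(R_x^\alpha\|f^x\|_{\gamma;B_5}+\|\sT^xu^x\|_{\gamma;B_5}+\Lambda_x^p\|u^x\|_{0;B_5}\Big).
\end{equation}

\begin{theorem}\label{Inter}
Assume {\bf(Z)}. Let $B'\Subset B$ be balls and $u$ a solution in a neighborhood of $\bar B$. Then
$$
\|u\|_{\sigma;B'}\le C\big(\|u(0)\|_{\sigma;B}+\|f\|_{\gamma;B}+\|u\|_0\big).
$$
\end{theorem}

\begin{proof}
Take $U=B$ and $\omega(x)=R_x^p$ in \eqref{Wei}. Use $\Lambda_x\le C/R_x$ and \eqref{Tail2} with $\theta=0$.
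\end{proof}

The next result is needed only for Theorem \ref{T1}. For $U=D$ and $\omega=d_x^q$, we have $R_x\asymp d_x$ and $\cN_a(g)\asymp\|g\|_a^{(q)}$ whenever the latter is defined. Indeed, pairs of points with $d_x\le d_y$ and $|x-y|\ge R_x$ satisfy $d_y\le C|x-y|$, so they are handled by the triangle inequality.

\begin{theorem}\label{Weighted}
Under the hypotheses of Theorem \ref{T1}, let $0<\theta<\alpha/2$.
\begin{enumerate}[\rm(a)]
\item If $g=0$ on $D^c$, then $\|\sL g\|_\gamma^{(\alpha-\theta)}\le C\|g\|_\sigma^{(-\theta)}$.
\item Let $u$ solve \eqref{DP}. If $\|u\|_\sigma^{(-\theta)}<\infty$, or if {\bf(Z)} holds, then
$$
\|u\|_\sigma^{(-\theta)}\le C\big(\|\varphi\|_\sigma^{(-\theta)}+\|f\|_\gamma^{(\alpha-\theta)}+\|u\|_0^{(-\theta)}\big).
$$
In the first case, $C$ depends on $\kappa$ only through $\kappa_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\omega=d_x^{-\theta}$, and note that $\Lambda_x\le C$. We first claim that, for $U=D$ and $g=0$ on $D^c$,
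\begin{equation}\label{Tail3}
\|\sT^xg^x\|_{\gamma;B_5}\le Cd_x^\theta\,\cN_\gamma(g).
\end{equation}
Let $\cN_\gamma(g)=1$ and $R=R_x$. Treating $|h|<cd_y$ and $|h|\ge cd_y$ separately, we find that for all $y$ and $h$,
$$
|g(y)|\le d_y^\theta,\qquad|g(y+h)-g(y)|\le C|h|^\gamma(d_y+|h|)^{\theta-\gamma}.
$$
Let $x',x'+h\in B_{5R}(x)$. For $r\ge R$ we have
$$
\int_{B_r(x')}(d_y+|h|)^{\theta-\gamma}\dif y\le Cr^{d+\theta-\gamma}.
$$
If $\theta\ge\gamma$, this holds because $d_y+|h|\le Cr$. If $\theta<\gamma$, it holds because $\theta-\gamma>-1$ and $|\{y\in B_r(x'):d_y<\eps\}|\le C\eps r^{d-1}$, as $\p D$ is a finite union of Lipschitz graphs. Summing over $r=2^jR$, we get
$$
\int_{|z|>R}\frac{|g(x'+z)|}{|z|^{d+\alpha}}\dif z\le CR^{\theta-\alpha},\qquad
\int_{|z|>R}\frac{|g(x'+h+z)-g(x'+z)|}{|z|^{d+\alpha}}\dif z\le C|h|^\gamma R^{\theta-\gamma-\alpha}.
$$
After rescaling, these bounds and {\bf(H)} give \eqref{Tail3}.

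(a) Let $\zeta\in C_c^\infty(B_5)$ equal $1$ on $B_2$. On $B_1$, the rescaled nonlocal operator applied to $(1-\zeta)g^x$ equals $\sT^xg^x-\sT^x(\zeta g^x)$, which is controlled by \eqref{Tail3} and \eqref{Tail1}. Lemma \ref{Map} controls the contribution of $\zeta g^x$. If $b\ne0$, then $\sigma\ge1+\gamma$, so the drift term is at most $C\Lambda_x\|g^x\|_{\sigma;B_5}$ in $C^\gamma(B_1)$.

(b) In the first case, combine \eqref{Wei} for $U=D$ with \eqref{Tail3} and the inequality $\cN_\gamma\le\eps\cN_\sigma+C_\eps\cN_0$. In the second case, use \eqref{Wei} for $U\Subset D$, where $\cN_\sigma(u)$ is finite. Bound the tail by \eqref{Tail2}, noting that $|u^x(y)|\le d_x^\theta(1+|y|)^\theta\|u\|_0^{(-\theta)}$. Then let $U\uparrow D$.
\end{proof}

\section{Probabilistic representation for the Dirichlet problem}

\subsection{Probabilistic representation}
Let $D_k=\{x\in D:d_x>1/k\}$, and let $\tau_k$ be the exit time from $D_k$. Fix $\zeta_k\in C_c^\infty(D)$ with $\1_{D_k}\le\zeta_k\le1$. A c\`adl\`ag solution of the martingale problem is quasi-left continuous: if stopping times increase to $\tau'$, then the positions at these times converge to $X_{\tau'}$ a.s.\ on $\{\tau'<\infty\}$ \cite[Theorem 4.3.12]{EK}. Since $X_{\tau_k}\notin D_k$, it follows that almost surely
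\begin{equation}\label{QLC}
\tau_k\uparrow\tau,\qquad X_{\tau_k}\to X_\tau\ \text{ on }\{\tau<\infty\}.
\end{equation}

Suppose that $\|v\|_\sigma<\infty$ and $v(t)=v(0)+\int_0^tg$, where $g$ is bounded, Borel and continuous in $x$. Then
\begin{equation}\label{Mart}
v(t-s,X_s)-\int_0^s(\sL v-g)(t-s',X_{s'})\dif s',\qquad0\le s\le t,
\end{equation}
is a martingale. For $v$ smooth in $x$, this is the usual time-dependent form of the martingale problem. The general case follows by mollifying in $x$ and using {\bf(C)}.

If $v$ solves \eqref{DP}, apply \eqref{Mart} to $\zeta_nv$, stop at $t\wedge\tau_k$ and let $n\to\infty$. Since $\zeta_nv\to v$ everywhere, {\bf(C)} gives
\begin{equation}\label{Dyn}
v(t,x)=\E_xv(t-t\wedge\tau_k,X_{t\wedge\tau_k})+\E_x\int_0^{t\wedge\tau_k}f(t-s,X_s)\dif s.
\end{equation}
Next let $w\ge0$ be bounded, $C^2$ in $D$ and zero on $D^c$, with $\sL w\le-g\le0$ in $D$. The same argument applied to $\zeta_nw$, followed by $k\to\infty$, gives
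\begin{equation}\label{Super}
\E_x[w(X_t);\,t<\tau]+\E_x\int_0^{t\wedge\tau}g(X_s)\dif s\le w(x).
\end{equation}

For $x\in D$, the set $D^c$ contains a ball of radius $cd_x$ within distance $Cd_x$ of $x$. Hence
\begin{equation}\label{Rate}
-\sL\1_D(x)=\int_{x+z\notin D}J(x,z)\dif z\ge cd_x^{-\alpha}.
\end{equation}
Taking $w=\1_D$ in \eqref{Super}, we obtain the basic bound
\begin{equation}\label{Kill}
\E_x\int_0^\tau d_{X_s}^{-\alpha}\dif s\le C,\qquad\text{and in particular}\quad\E_x\tau\le C.
\end{equation}

In the next two results, $\varphi\in C^\sigma_{loc}(D)$ is bounded, $f\in\bB^\gamma_{loc}(D)$ satisfies $|f|\le Cd_x^{-\alpha}$, and $u$ is defined by \eqref{REP}. By \eqref{Kill}, $u$ is bounded.

\begin{theorem}\label{Exist}
Under {\bf(Z)}, the function $u$ is a solution of \eqref{DP}.
\end{theorem}

\begin{proof}
Let $V_k=1\wedge\dist(\cdot,D_k)$ and $A^k_s=\int_0^sV_k(X_{s'})\dif s'$. Let $u_{k,n}$ be given by Theorem \ref{Glob} for the potential $nV_k$ and the data $\zeta_k\varphi$, $\zeta_kf$. By \eqref{Mart} and the product rule,
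$$
u_{k,n}(t,x)=\E_x\Big[\e^{-nA_t^k}(\zeta_k\varphi)(X_t)+\int_0^t\e^{-nA_s^k}(\zeta_kf)(t-s,X_s)\dif s\Big].
$$
For fixed $k$ these functions are bounded uniformly in $n$. As $n\to\infty$, they converge pointwise to the function $u_k$ obtained by replacing $\e^{-nA^k_s}$ with $\1_{A^k_s=0}$.

By right continuity, $A^k_s=0$ means that $X$ stays in $\bar D_k$ before time $s$. Since also $\zeta_k(X_\tau)=0$, we have
$$
\1_{s<\tau_k}\le\1_{A^k_s=0}\,\zeta_k(X_s)\le\1_{s<\tau}.
$$
So by \eqref{QLC} and \eqref{Kill}, the $u_k$ are uniformly bounded and converge pointwise to $u$.

In $D_k$, each $u_{k,n}$ solves $\p_tv=\sL v+f$ with $v(0)=\varphi$. By Theorem \ref{Inter} and {\bf(C)}, this property passes to bounded pointwise limits. It therefore passes first to $u_k$ and then to $u$. Finally, $u=0$ on $D^c$ because there $\tau=0$.
\end{proof}

\begin{lemma}\label{Ver}
Let $v$ be a solution of \eqref{DP}. Then $v=u$ in each of the following cases.
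\begin{enumerate}[\rm(a)]
\item $\P_x(X_\tau\in\p D)=0$ for all $x\in D$.
\item {\bf(Z)} holds, $\P_x(X_\tau\in\Gamma_<)=0$ for all $x\in D$, and $v$ is continuous on $(0,T]\times(\bar D\setminus\Gamma_<)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k\to\infty$ in \eqref{Dyn} and use \eqref{QLC}. On $\{t<\tau\}$, the first integrand eventually equals $\varphi(X_t)$. On $\{\tau\le t,\ X_\tau\notin\bar D\}$, it is eventually zero. With \eqref{Kill}, this gives
$$
v(t,x)-u(t,x)=\lim_k\E_x\big[v(t-\tau_k,X_{\tau_k});\ \tau\le t,\ X_\tau\in\p D\big].
$$
This proves (a). In case (b), the integrand tends to zero a.s.\ on $\{\tau<t\}$. So $v(t,x)=u(t,x)$ outside the countable set of $t$ with $\P_x(\tau=t)>0$. Both sides are continuous in $t$, the right side by Theorem \ref{Exist}.
\end{proof}

\subsection{Estimates of exit times and positions}
The signed distance to $\p D$ is $C^2$ near $\p D$ \cite[Lemma 14.16]{GT}. By truncating it, we get $\rho\in C_b^2(\R^d)$ with $|\nabla\rho|\le1$ such that
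$$
D=\{\rho>0\},\qquad\p D=\{\rho=0\},\qquad cd_x\le\rho\le d_x\ \text{ in }D,\qquad\nabla\rho=-\vec n\ \text{ on }\p D.
$$

\begin{lemma}\label{Creep}
Let $0\le\zeta\in C_c^\infty(\R^d)$, and suppose that $b\cdot\nabla\rho\ge-C\rho^{1-\alpha}$ on $D\cap\operatorname{supp}\zeta$. Then $\E_x[\zeta(X_\tau);\,X_\tau\in\p D]=0$ for all $x\in D$.
\end{lemma}

\begin{proof}
Take $0\le\psi\in C_c^\infty((-1,1))$ with $\psi(0)=1$ and $\psi'\le0$ on $\R_+$. Put $\phi_\eps=\zeta\,\psi(\rho/\eps)$, which converges boundedly to $\zeta\1_{\p D}$ as $\eps\to0$.

Let $y\in D$ and $r=\rho(y)/2$. On $B_r(y)$ we have $\rho\ge r$. So there $\phi_\eps=0$ if $\eps\le r$, and $|\nabla^j\phi_\eps|\le Cr^{-j}$ for $j\le2$ and all $\eps$. By \eqref{Near}, $|\sL_\kappa\phi_\eps(y)|\le Cr^{-\alpha}$. Since $\psi'\le0$ on $\R_+$, the hypothesis gives
$$
b\cdot\nabla\phi_\eps\le C+C\eps^{-1}\rho^{1-\alpha}\1_{\rho<\eps}\le C\rho^{-\alpha}\quad\text{in }D.
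$$
Thus $\sL\phi_\eps\le Cd_y^{-\alpha}$ in $D$, uniformly in $\eps$. Also $\sL\phi_\eps(y)\to0$, because $\p D$ has measure zero. Now let $\eps\to0$ in
$$
\E_x\phi_\eps(X_\tau)=\phi_\eps(x)+\E_x\int_0^\tau\sL\phi_\eps(X_s)\dif s.
$$
By \eqref{Kill} and Fatou's lemma, the upper limit of the right side is at most $0$.
\end{proof}

\begin{lemma}\label{Bar}
Let $\varrho\in C^2(D)$ be Lipschitz, with $\varrho\ge\rho$ and $\rho|\nabla^2\varrho|\le C$.
\begin{enumerate}[\rm(a)]
\item If $b\cdot\nabla\varrho\le C\varrho^{1-\alpha}$ in $D$, there is $\theta_0\in(0,\alpha/2)$ such that for $\theta\in(0,\theta_0]$,
$$
\E_x[\varrho^\theta(X_t);\,t<\tau]+c\,\E_x\int_0^{t\wedge\tau}d_{X_s}^{\theta-\alpha}\dif s\le\varrho^\theta(x).
$$
In particular $\E_x\tau\le C\varrho^\theta(x)$. The constants depend on $\kappa$ only through $\kappa_0$.
\item If $\alpha<1$ and $b\cdot\nabla\varrho\le-c_0$ on $\{\varrho\le c_0\}$ for some $c_0>0$, then $\E_x\tau\le C\varrho(x)$.
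\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w=\1_D\varrho^\theta$ with $\theta\le\alpha/2$. Fix $x\in D$ and put $r=\rho(x)/2$. On $B_r(x)$ we have $|\nabla^jw|\le C\theta w(x)r^{-j}$ for $j=1,2$. If $|z|>r$ and $x+z\in D$, then
$$
w(x+z)-w(x)\le w(x)\big((1+C|z|/r)^\theta-1\big)\le C\theta w(x)(|z|/r)^{\alpha/2}.
$$
If $x+z\notin D$, this difference equals $-w(x)$. Also $b\cdot\nabla w\le C\theta w\varrho^{-\alpha}$. So \eqref{Near} and \eqref{Rate} give
$$
\sL w\le(C\theta-c)\,w\rho^{-\alpha}\quad\text{in }D.
$$
For small $\theta$ the right side is at most $-c'd_x^{\theta-\alpha}$, and \eqref{Super} applies.

(b) Let $w=\1_D\log(1+\varrho/\delta)$ and $a=\varrho(x)+\delta$. If $x+z\in D$, then $w(x+z)-w(x)\le\log(1+C|z|/a)$. Since $\alpha<1$, integration and \eqref{Rate} give
$$
\sL w(x)\le C_1a^{-\alpha}+a^{-1}b\cdot\nabla\varrho(x)-cw(x).
$$
Choose $c_1\le c_0$ such that $C_1a^{-\alpha}-c_0a^{-1}\le-1$ for $a\le2c_1$, and let $\delta\le c_1$. Then $\sL w\le-1$ where $\varrho\le c_1$. Elsewhere $\sL w\le C-c\log(1+c_1/\delta)$, which is at most $-1$ for small $\delta$. By \eqref{Super}, $\E_x\tau\le w(x)\le\varrho(x)/\delta$.
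\end{proof}

\section{Subcritical and critical cases: Proof of Theorem \ref{T1}}

Since $\alpha\ge1$ or $b=0$, we have $|b\cdot\nabla\rho|\le C\rho^{1-\alpha}$ in $D$. Lemma \ref{Creep}, with $\zeta=1$ on $\bar D$, shows that $\P_x(X_\tau\in\p D)=0$. By Lemma \ref{Ver}(a), every solution is given by \eqref{REP}. This proves uniqueness.

Lemma \ref{Bar}(a) with $\varrho=\rho$ provides $\theta_0$, the estimate \eqref{E2} and the bound
$$
\|u\|_0^{(-\theta)}\le C\big(\|\varphi\|_0^{(-\theta)}+\|f\|_0^{(\alpha-\theta)}\big).
$$
By Theorem \ref{Weighted}, every solution with $\|u\|_\sigma^{(-\theta)}<\infty$ then satisfies \eqref{E1}, with a constant depending on $\kappa$ only through $\kappa_0$. If {\bf(Z)} holds, Theorems \ref{Exist} and \ref{Weighted}(b) provide such a solution.

For a general kernel, let $\sL_{(\lambda)}$ be the operator with drift $b$ and kernel $1-\lambda+\lambda\kappa$, where $\lambda\in[0,1]$. These kernels satisfy {\bf(H)} with the same $\kappa_0$. Let $\mathbb Y$ be the Banach space of pairs $(\varphi,f)$ normed by the right side of \eqref{E1}. Let $\mathbb X$ be the Banach space of functions $u(t)=\varphi+\int_0^tg$ in $D$, extended by zero, for which the left side of \eqref{E1} is finite. The maps
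$$
\mathbb X\to\mathbb Y,\qquad u\mapsto\big(u(0),\,\p_tu-\sL_{(\lambda)}u\big)
$$
are affine in $\lambda$ and bounded by Theorem \ref{Weighted}(a). They are uniformly bounded below by \eqref{E1}. The map for $\lambda=0$ is onto, because a constant kernel satisfies {\bf(Z)}. By the method of continuity \cite[Theorem 5.2]{GT}, the map for $\lambda=1$ is onto as well. \qed

\section{Supercritical case: Proof of Theorems \ref{T2} and \ref{T3}}

By Theorem \ref{Exist}, \eqref{REP} is a solution, and by Markov's inequality
\begin{equation}\label{Dec}
|u(t,x)|\le H(t)\,\E_x\tau.
\end{equation}
The function $b\cdot\nabla\rho$ is $\beta$-H\"older, with $\beta>1-\alpha$, and equals $-b\cdot\vec n$ on $\p D$. It remains to choose $\zeta$ in Lemma \ref{Creep} and $\varrho$ in Lemma \ref{Bar}.

\medskip
\noindent\emph{Proof of {\rm(iii)} and {\bf(A)}.}
Near each point of $\Gamma_<$ we have $b\cdot\nabla\rho>0$. Lemma \ref{Creep} and a countable covering give (iii). Then {\bf(A)} follows from Lemma \ref{Ver}(a).

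\medskip
\noindent\emph{Proof of {\bf(B)}.}
Comparison with a nearest boundary point gives $|b\cdot\nabla\rho|\le C\rho^\beta\le C\rho^{1-\alpha}$ in $D$. Lemmas \ref{Creep} and \ref{Ver}(a) give uniqueness. Lemma \ref{Bar}(a) with $\varrho=\rho$ and \eqref{Dec} give the decay.

\medskip
\noindent\emph{Proof of {\bf(C)}.}
Lemma \ref{Bar}(b) applies to $\varrho=\rho$. With \eqref{Dec} it gives the decay, and hence the continuity. Uniqueness follows from Lemma \ref{Ver}(b).

\medskip
\noindent\emph{Proof of {\rm(i)} and {\rm(ii)}.}
Take
$$
\varrho=\rho+\eta,\qquad\eta(x)=(|x-z|-r)_+^{2/\alpha},
$$
so that $\varrho=\rho$ on $B_r(z)$.

In (i), choose $r$ with $\p D\cap\bar B_r(z)\subset\Gamma_>$. This set is the zero set of $\varrho$ in $\bar D$, and $b\cdot\nabla\varrho<0$ on it. By compactness, Lemma \ref{Bar}(b) applies.

In (ii), choose $r$ with $\p D\cap B_{4r}(z)\subset\Gamma_=$. On $D\cap B_{2r}(z)$ we have $b\cdot\nabla\varrho\le C\rho^\beta+C\eta^{1-\alpha/2}\le C\varrho^{1-\alpha}$. On the rest of $D$ the same bound holds because $\varrho\ge r^{2/\alpha}$. So Lemma \ref{Bar}(a) applies. In both cases \eqref{Dec} finishes the proof.

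\medskip
\noindent\emph{Proof of {\rm(iv)}.}
Let $z\in\Gamma_=\cup\Gamma_>$ and $\varrho(x)=\rho(x)+|x-z|^{1/\alpha}$. This function meets the general requirements of Lemma \ref{Bar}, since $1/\alpha>1$ and $|x-z|\ge\rho(x)$ in $D$. We have $b\cdot\nabla\rho(z)\le0$ and $\beta\ge1/\alpha-1$. Therefore
$$
b\cdot\nabla\varrho(x)\le C|x-z|^\beta+C|x-z|^{1/\alpha-1}\le C|x-z|^{(1-\alpha)/\alpha}\le C\varrho(x)^{1-\alpha}.
$$
Lemma \ref{Bar}(a) and \eqref{Dec} give $|u(t,x)|\le CH(t)|x-z|^\theta$, which proves the continuity. Uniqueness follows from (iii) and Lemma \ref{Ver}(b). \qed

\end{document}
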